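\documentclass[twocolumn,aps,amsmath,amssymb,floatfix,pre]{revtex4}
\begin{document}

\title{Exact tails in weight-driven growing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider networks in which links carry independent random weights $\xi$ and each new node chooses its target in proportion to the total weight of the target's links. The node weight distribution $n(w)$ of this model was predicted to have a $w^{-3}$ tail, with an amplitude known only in special cases. We determine the tail for every link weight distribution. When $\langle\xi\ln\xi\rangle$ is finite, the fraction of nodes heavier than $w$ is asymptotically $2\langle\min(1,\xi^2/w^2)\rangle$, and this holds in a single finite network as long as the predicted number of such nodes diverges. An explicit modification gives the stationary tail for all other distributions of finite mean. For a bounded link weight density $\rho$, the law $n(w)\simeq Aw^{-3}$ holds if and only if $\langle\xi^2\rangle<\infty$ and $w^2\rho(w)\to0$, and then $A=4\langle\xi^2\rangle$. For infinite mean, $n=\rho$. If $\rho$ decays as $w^{-\nu}$ with $1<\nu<2$, the number of non-dangling nodes among $N$ is $N^{\nu-1}$ times a random factor, whose law we find.
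\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Communication, transportation and collaboration networks contain hubs with far more connections than a typical node. Preferential attachment explains how such hubs arise \cite{BA}, and its simplest version has a degree distribution with a $k^{-3}$ tail \cite{KRL,BRST}. Real connections also differ in importance, often by orders of magnitude \cite{air}. This has motivated models in which links have weights and the weights steer the growth \cite{BBV,AK}.

The simplest of these is due to Antal and Krapivsky \cite{AK}. Links receive independent weights from a distribution $\rho$, and nodes attract newcomers in proportion to the total weight of their links. By expanding the rate equation, they found that the node weight distribution decays as $Aw^{-3}$ when $\rho$ has a cutoff or a fast power-law tail, and they solved the exponential case exactly. The expansion leaves $A$ undetermined and does not delimit the class of $\rho$ for which the law holds. For infinite mean they argued that almost all nodes are dangling, that is, have one link.

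Several related models have since been treated rigorously. Fountoulakis and Iyer \cite{FI} obtained limiting degree distributions when the attractiveness of a node depends on the bounded weights of its neighbors. Deijfen et al.\ \cite{PARID} gave nodes random initial degrees. For regularly varying initial degrees of finite mean they showed that the heavier of the two competing power laws wins. Bertoin and Baur \cite{Bertoin,BB} derived the tails of generalized Yule--Simon laws by stopping a branching process at an exponential time, a device which we borrow. In the last two models the growing quantity has unit jumps, whereas here the jumps are as broadly distributed as the initial values. For unweighted trees, degree counts are known to concentrate almost up to the largest degree \cite{BL}; see also \cite{WR}. Recursive trees with node weights of infinite mean were studied in \cite{Iyer,LO}.

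Here we find the tail of the model of Ref.~\cite{AK}, amplitude included, for an arbitrary $\rho$. No smoothness or regular variation is needed. We obtain a necessary and sufficient condition for the cubic law, and we prove the tail formula for the random network itself, up to the scale of its heaviest node.

In Sec.~\ref{sec:mod} we define the model and derive the tails of the weight distribution, of its density, and of the degree distribution. We then turn to finite networks and to weights of infinite mean. Section~\ref{sec:gen} gives the amplitudes for two variants with loops, and Sec.~\ref{sec:concl} summarizes.

\section{The Model}
\label{sec:mod}

Growth starts from two nodes joined by a link. Link $i$ has a permanent weight $\xi_i>0$. The $\xi_i$ are independent with common distribution $\rho$, which need not have a density. A node weighs as much as all its links together. At step $k$, when $k$ links of total weight $S_k$ are present, one end of one link is selected, each end of link $i$ having probability $\xi_i/(2S_k)$. Link $k+1$ then joins a new node to the node at that end. Targets are thus chosen in proportion to their weights.

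We write
\begin{gather*}
\mu=\langle\xi\rangle,\qquad \mu_2=\langle\xi^2\rangle,\qquad \lambda=2\mu,\\
F(x)=\Pr(\xi>x),\qquad M(x)=\langle\min(\xi,x)\rangle ,
\end{gather*}
and assume $\mu<\infty$ until Sec.~\ref{sub:inf}. The sign $\simeq$ means that the ratio tends to one. The letters $c,C$ denote positive constants, and $\langle Y;E\rangle$ is the average of $Y$ times the indicator of the event $E$. We use Karamata's integration and Tauberian theorems in their standard forms \cite{BGT}.

It is convenient to work in continuous time \cite{RTV}. Let a node of weight $x$ acquire new neighbors at rate $x$; the order of events then reproduces the model. The weight $X(u)$ of a node of age $u$ starts at $\xi$ and jumps, at rate $X(u)$, by independent copies of $\xi$. Hence $\langle X(u)\rangle=\mu e^{\mu u}$. Similarly, the total weight of all nodes at time $t$ has average $\lambda e^{\lambda t}$.

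Let $\Theta$ be an independent exponential time of rate $\lambda$. Denote by $n$ the distribution of $W=X(\Theta)$ and put $Q(w)=\Pr(W>w)$. Section~\ref{sub:fin} proves that $n$ is the limiting node weight distribution. Clearly $\langle W\rangle=\lambda$ and $Q\geq F$.

Equivalently, $W=S_D$ is the final position of a random walk $S_1,S_2,\ldots$ with steps $\xi$, which on reaching $x$ stops with probability $\lambda/(\lambda+x)$. The number of steps $D$ is the degree. The part $n_k(w)$ of $n(w)$ on which $D=k$ obeys $(\lambda+w)n_1=\lambda\rho$ and $(\lambda+w)n_k=\rho*(wn_{k-1})$. Summing over $k$ gives the stationary equation of Ref.~\cite{AK},
\begin{equation}
\label{nw}
(\lambda+w)\,n(w)=\int_0^w dx\,\rho(w-x)\,x\,n(x)+\lambda\rho(w),
\end{equation}
read as an identity of measures if $\rho$ has no density.

\subsection{Weight Distribution}
\label{sub:wd}

If $\mu_2<\infty$, put $V(w)=w^2$. If $\mu_2=\infty$, keep this definition for $w\leq1$ and put
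\begin{equation}
\label{V}
V(w)=\exp\left[2\mu\int_1^w\frac{dx}{x\,M(x)}\right],\qquad w>1 .
\end{equation}
Our main result is that \emph{for every link weight distribution of finite mean, as $w\to\infty$,}
\begin{equation}
\label{main}
Q(w)\simeq T(w)\equiv 2\left\langle\min\left[1,\frac{V(\xi)}{V(w)}\right]\right\rangle .
\end{equation}

When $\mu_2=\infty$, the product $V(w)T(w)$ diverges, because $V(x)\geq x^2$. Any bounded range of $\xi$ contributes only $O(1/V(w))$ to $T(w)$ and is then negligible, so only the asymptotic form of $V$ matters. The integral $\int_1^\infty[\mu-M(x)]\,dx/x$ converges exactly when
\begin{equation}
\label{xlogx}
\langle\xi\ln(1+\xi)\rangle<\infty .
\end{equation}
Under this condition $V(w)\simeq cw^2$, and (\ref{main}) becomes
\begin{equation}
\label{simple}
Q(w)\simeq 2\left\langle\min\left(1,\xi^2/w^2\right)\right\rangle .
\end{equation}
This formula is easy to remember. Each link has two ends, and a weight deposited at a uniformly distributed fraction $y$ of the history is later amplified by $y^{-1/2}$. The correction (\ref{V}) is akin to the Seneta--Heyde norming of branching processes \cite{SH}.

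To prove (\ref{main}), introduce for $s>0$
\begin{equation*}
a_j(s)=\langle\xi^je^{-s\xi}\rangle,\quad b_j(s)=\langle W^je^{-sW}\rangle,\quad \psi=1-a_0 .
\end{equation*}
We have $\psi'=a_1$, $a_j'=-a_{j+1}$ and $b_j'=-b_{j+1}$. As $s\to0$, $\psi\simeq\mu s$ and $b_1\to\lambda$. Also $sb_2\to0$, by dominated convergence. The Laplace transform of (\ref{nw}) is $\psi b_1=\lambda(a_0-b_0)$. Differentiating it twice gives
\begin{align}
\psi b_2&=a_1b_1+\lambda(a_1-b_1),\label{b2}\\
\psi b_3&=(\lambda+b_1)\,a_2-2(\mu-a_1)\,b_2 .\label{b3}
\end{align}

Suppose first that $\mu_2<\infty$. Then $0\leq\mu-a_1\leq\mu_2s$, so the last term of (\ref{b3}) vanishes as $s\to0$, and $b_3\simeq4\mu_2/s$. The Tauberian theorem gives $\langle W^3;W\leq w\rangle\simeq4\mu_2w$. An integration by parts yields
\begin{equation}
\label{finvar}
Q(w)\simeq 2\mu_2\,w^{-2},
\end{equation}
which is (\ref{main}) in this case.

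Now let $\mu_2=\infty$. The two terms of (\ref{b3}) may nearly cancel, but one more derivative produces an equation with positive sources:
\begin{equation*}
-(\psi b_3)'+2(\mu-a_1)b_3=(\lambda+b_1)a_3+3a_2b_2 .
\end{equation*}
Its integrating factor, for $s\leq1$, is
\begin{equation*}
L(s)=\exp\left[2\int_s^1du\,\frac{\mu-a_1}{\psi}\right]\geq1 ,
\end{equation*}
which is slowly varying at zero since $sL'/L\to0$. The function $R=L\psi b_3$ is decreasing and satisfies
\begin{equation}
\label{R}
R(s)=R(1)+\int_s^1du\,L\left[(\lambda+b_1)a_3+3a_2b_2\right].
\end{equation}
Put $J(s)=\int_s^1La_3\,du$. Since $J(s)\geq a_2(s)-a_2(1)\to\infty$, the first source in (\ref{R}) contributes $4\mu J\,[1+o(1)]$, and $R\to\infty$.

The second source is negligible. Integrate it by parts, using $\int_0^uL\leq CuL(u)$ and $u\leq\psi(u)/\psi(1)$:
\begin{equation*}
\int_s^1La_2b_2\leq C+C\int_s^1(ub_2)\,La_3+C\int_s^1a_2R .
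\end{equation*}
The first integral on the right is $o(J)$ because $ub_2\to0$. For any $\delta$, the second is at most $\mu R(\delta)+R(s)\int_0^\delta a_2$. As $\int_0^\infty a_2=\mu$ is finite, this integral is $o(R)$. Therefore $R\simeq4\mu J$, that is,
\begin{equation}
\label{b3as}
b_3(s)\simeq\frac{4J(s)}{sL(s)} .
\end{equation}

To connect $L$ with $V$, use $a_1=\psi'$ to write
\begin{equation*}
L(s)=\frac{\psi(s)^2}{\psi(1)^2}\,
\exp\left[2\mu\int_1^{1/s}\frac{dx}{x^2\psi(1/x)}\right].
\end{equation*}
We have $0\leq M(x)-x\psi(1/x)\leq\langle\min(\xi^2/x,x)\rangle$, and the integral of the last expression against $dx/x$ is $2\mu$. Moreover $x\psi(1/x)\geq\psi(1)$ for $x\geq1$. Hence $L(s)\simeq cs^2V(1/s)$ and
\begin{equation}
\label{Phi}
\Phi(v)\equiv2\int_0^v\frac{u\,du}{L(u)}\simeq\frac{v^2}{L(v)}\simeq\frac{1}{cV(1/v)} .
\end{equation}

The function $T$ need not be regularly varying, so we invert (\ref{b3as}) in two stages. Let $G$ be an independent random variable with density $x^2e^{-x}/2$. The ratios $G/W$ and $G/\xi$ have densities $u^2b_3(u)/2$ and $u^2a_3(u)/2$. By (\ref{b3as}) and an exchange of integrations,
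\begin{align*}
\langle Q(wG)\rangle&=\frac12\int_0^{1/w}du\,u^2b_3(u)\\
&\simeq\int_0^1dv\,L(v)\,a_3(v)\,\Phi[\min(v,1/w)] .
\end{align*}
Inserting (\ref{Phi}), we get
\begin{equation}
\label{smooth}
\langle Q(wG)\rangle\simeq2\left\langle\min\left[1,\frac{V(\xi/G)}{V(w)}\right]\right\rangle .
\end{equation}
The insertion is legitimate because any range $v=G/\xi>\delta$ contributes $O(1/V(w))=o(T(w))$ to either expression, whereas the right side of (\ref{smooth}) is at least $T(w)\Pr(G\leq1)$.

Next define
\begin{equation*}
T_w(x)=2\left\langle\min\left[1,x^{-2}V(\xi)/V(w)\right]\right\rangle .
\end{equation*}
The ratio $T_w(x)/T(w)$ is nonincreasing in $x$ and lies between $\min(1,x^{-2})$ and $\max(1,x^{-2})$. The right side of (\ref{smooth}) turns into $\langle T_w(G)\rangle$ if $\gamma=V(\xi/G)/V(\xi)$ is replaced by $G^{-2}$. The error is at most $2\langle\Delta\min[1,V(\xi)/V(w)]\rangle$, where
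\begin{equation*}
\Delta=\sup_{y>0}\frac{|\min(1,\gamma y)-\min(1,G^{-2}y)|}{\min(1,y)} .
\end{equation*}
Now $xV'/V$ is bounded and tends to 2 at infinity. Thus $\Delta\to0$ as $\xi\to\infty$ at fixed $G$, while $\Delta\leq C\max(1,G^{-5/2})$, which has a finite average. The average of $\Delta$ over $G$ is therefore a bounded function of $\xi$ that vanishes at infinity, and the error is $o(T(w))$. Replacing $w$ by $w/s$ and using $V(w/s)\simeq s^{-2}V(w)$, we conclude that for every fixed $s>0$
\begin{equation}
\label{lap}
\int_0^\infty dx\,x^2e^{-sx}\,\frac{Q(wx)-T_w(x)}{T(w)}\to0 .
\end{equation}

Any sequence $w\to\infty$ has a subsequence along which the monotone functions $T_w(x)/T(w)$ converge to a limit $\theta(x)$ obeying the same two bounds. By (\ref{lap}), dominated convergence and the continuity theorem for Laplace transforms \cite{Feller}, the integral of $x^2Q(wx)/T(w)$ over any finite interval tends to that of $x^2\theta(x)$. Take the intervals $[1-\delta,1]$ and $[1,1+\delta]$. Since $Q$ is monotone, all limit points of $Q(w)/T(w)$ lie between $(1+\delta)^{-2}$ and $(1-\delta)^{-2}$. Letting $\delta\to0$ completes the proof of (\ref{main}).

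One consequence is that \emph{$w^2Q(w)$ is bounded if and only if $\mu_2<\infty$.} Indeed, boundedness implies (\ref{xlogx}) because $F\leq Q$, and then (\ref{simple}) forces $\mu_2<\infty$. If instead $F$ is regularly varying with index $-\alpha$, $1\leq\alpha<2$, the identity $V(w)T(w)=2\int_0^wF\,dV$ gives
\begin{equation*}
Q(w)\simeq\frac{4}{2-\alpha}\,F(w) .
\end{equation*}

The correction (\ref{V}) cannot be dropped. Put mass $2^{-k}/x_k$ at $x_k=\exp(2^{k^2})$ for $k\geq1$, and the remaining mass at 1. Then $1\leq\mu\leq2$ and $V(x)\leq x^4$ for $x\geq1$. For $x\leq w_k\equiv x_{k+1}^{1/3}$ we have $\mu-M(x)\geq2^{-k-2}$, so $V(w_k)\geq w_k^{2+2^{-k-2}}$. It follows that
\begin{equation*}
w_k^2\,T(w_k)\leq2x_k^4\,w_k^{-2^{-k-2}}+2/w_k\to0 .
\end{equation*}
Rare enormous links can thus make the tail \emph{thinner} than the cubic law along a sequence of scales.

\subsection{Weight Density}
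\label{sub:den}

Suppose that $\rho$ has a bounded density. Then $n$ also has a density, which we take to be defined pointwise by (\ref{nw}). We show that \emph{if $\rho(w)=o(Q(w))$, then}
\begin{equation}
\label{local}
w\,n(w)=2Q(w)-4F(w)+o(Q(w)) .
\end{equation}

In terms of the probability density $p(w)=wn(w)/\lambda$, Eq.~(\ref{nw}) and its integral over $(w,\infty)$ read
\begin{align}
(1+\lambda/w)\,p(w)&=\rho(w)+\int_0^wdy\,\rho(y)\,p(w-y),\label{p}\\
Q(w)&=F(w)+\int_0^wdy\,F(y)\,p(w-y).\label{flux}
\end{align}
From (\ref{main}) we know that $Q(w/2)\leq CQ(w)$ and that $Q(w+z)\simeq Q(w)$ for fixed $z$. Also $\int Q=\lambda$ is finite.

Since $F\geq1/2$ near the origin, (\ref{flux}) implies $\int_x^{x+1}p\leq CQ(x)$. In (\ref{p}), the range $y>w/2$ contributes at most $\sup_{y>w/2}\rho(y)=o(Q(w))$. Split the range $y\leq w/2$ into unit intervals and use $\rho\leq CQ$. Its contribution is then at most $CQ(w)\sum_{j\geq0}Q(j)$. Hence $p(w)\leq CQ(w)$ for large $w$.

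The functions $f_w(z)=p(w+z)/Q(w)$, set to zero for $|z|>3w/4$, are therefore uniformly bounded. Any sequence $w\to\infty$ has a subsequence along which they converge weakly-$*$ in $L^\infty$ to some $f$. For fixed $z$, Eq.~(\ref{p}) gives
\begin{equation*}
f_w(z)=\int_0^{w/2}dy\,\rho(y)f_w(z-y)+o(1)\to(\rho*f)(z) .
\end{equation*}
Thus $f=\rho*f$, and $f$ may be taken continuous. By the Choquet--Deny theorem, a bounded continuous solution of this equation with a nonlattice $\rho$ is a constant $f_0$ \cite{Feller}. In particular $p(w)/Q(w)\to f_0$.

In (\ref{flux}), the range $y\leq w/2$ contributes $[\mu f_0+o(1)]\,Q(w)$, since $\int F=\mu$. The rest is
\begin{equation*}
\int_0^{w/2}dx\,p(x)F(w-x)=F(w)+o(Q(w)),
\end{equation*}
because $[F(w-x)-F(w)]/Q(w)$ is bounded for $x\leq w/2$ and vanishes for fixed $x$ as $w\to\infty$. So $\mu p=Q-2F+o(Q)$ along the subsequence. The original sequence was arbitrary, and (\ref{local}) follows.

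We can now delimit the cubic law. \emph{For a bounded density $\rho$, the product $w^3n(w)$ has a finite limit if and only if $\mu_2<\infty$ and $w^2\rho(w)\to0$. In that case}
\begin{equation}
\label{A}
n(w)\simeq\frac{4\langle\xi^2\rangle}{w^3} .
\end{equation}
Sufficiency follows from (\ref{finvar}) and (\ref{local}), as $w^2F(w)\to0$. Conversely, let $w^3n(w)\to A$. Then $w^2Q$ is bounded, so $\mu_2<\infty$. Multiply (\ref{p}) by $w^2$. The left side tends to $A/\lambda$, and by Fatou's lemma the lower limit of the integral term is at least $A/\lambda$. Hence $w^2\rho(w)\to0$.

For $\rho=e^{-w}$ we get $A=8$, in agreement with the exact solution $(1+w/2)^{-3}$ of Ref.~\cite{AK}. For the uniform distribution on $(0,1)$, whose amplitude was left open there, $A=4/3$.

Under (\ref{xlogx}), Eq.~(\ref{local}) takes the form
\begin{equation*}
n(w)=4w^{-3}\langle\xi^2;\xi\leq w\rangle+o(Q(w)/w) .
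\end{equation*}
If $\rho\simeq cw^{-\nu}$, this gives $n\simeq4\rho/(3-\nu)$ for $2<\nu<3$ and $n\simeq4cw^{-3}\ln w$ for $\nu=3$, which supplies the amplitudes of the laws stated in Ref.~\cite{AK}. Beyond pure power laws, a decay of $\rho$ faster than $w^{-3}$ is not sufficient for (\ref{A}): the density $\rho\simeq w^{-3}/\ln w$ leads to $n\simeq4w^{-3}\ln\ln w$. Nor is it necessary, since sufficiently narrow peaks of height $w^{-5/2}$ are allowed.

\subsection{Degree Distribution}
\label{sub:deg}

The degree distribution $n_k=\Pr(D=k)$ was found in Ref.~\cite{AK} to decay as $8k^{-3}$ for exponential weights. \emph{Whenever $\mu_2<\infty$,}
\begin{equation}
\label{nk}
n_k\simeq\frac{4\mu_2}{\mu^2}\,k^{-3} .
\end{equation}

To see this, note first that
\begin{equation*}
\Pr(D>k)\leq Q[(\mu-\epsilon)k]+\Pr[S_k\leq(\mu-\epsilon)k],
\end{equation*}
where the last term is exponentially small because the steps are positive.

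For a lower bound, consider the event that $D\leq k$ and $W>(\mu+3\epsilon)k$. One possibility is that some step made before stopping exceeds $\epsilon k$. By Wald's identity $\langle D\rangle=\langle W\rangle/\mu=2$, so this has probability at most $2F(\epsilon k)$. Otherwise the walk enters $(\epsilon k,2\epsilon k]$ before stopping, and its next $k$ steps add more than $(\mu+\epsilon)k$. This has probability at most $Q(\epsilon k)\Pr[S_k>(\mu+\epsilon)k]$. Both bounds are $o(k^{-2})$, so (\ref{finvar}) gives $\Pr(D>k)\simeq2\mu_2/(\mu k)^2$. Finally,
\begin{equation*}
n_k=\left\langle\frac{\lambda}{\lambda+S_k}\prod_{j<k}\frac{S_j}{\lambda+S_j}\right\rangle
\end{equation*}
decreases with $k$, and the monotone density theorem \cite{BGT} yields (\ref{nk}).

\subsection{Finite Networks}
\label{sub:fin}

So far the limit of infinite size was taken before $w\to\infty$. Let $Z_N(w)$ be the number of nodes heavier than $w$ in one network of $N$ nodes. We show that \emph{$Z_N(w)/N\to Q(w)$ almost surely for each fixed $w$. If (\ref{xlogx}) holds, then for any $K_N\to\infty$}
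\begin{equation}
\label{uniform}
\sup_{w\geq K_N,\;NT(w)\geq K_N}\left|\frac{Z_N(w)}{NT(w)}-1\right|\to0
\end{equation}
\emph{in probability.} Since $Z_N$ is an integer, the condition $NT(w)\geq K_N$ cannot be relaxed to a fixed lower bound. For $\mu_2<\infty$, the range in (\ref{uniform}) is the whole of $1\ll w\ll\sqrt N$.

Return to continuous time and leave out the two initial nodes, which change the counts by at most two. Let $t_v$ be the birth time of node $v$ and $N(t)$ the number of births up to time $t$. Integrating the average total weight gives $\langle N(t)\rangle\leq e^{\lambda t}$. Let $Z(t,w)$ count the nodes heavier than $w$ at time $t$.

The function $h(u)=\Pr[X(u)>w]$, set to zero for $u<0$, is the distribution function of the age at which a node passes $w$. Therefore $Q(w)=\int e^{-\lambda u}dh(u)$. We compare $Z$ with
\begin{equation*}
H(t,w)=\sum_vh(t-t_v)=\int N(t-u)\,dh(u),
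\end{equation*}
whose average is at most $e^{\lambda t}Q(w)$.

Neighboring nodes are correlated through their common link. To handle this, assign independent data to each node: the weight of its birth link, and a sequence of unit exponential variables which, divided by its current weight, give its successive waiting times. Label nodes by their genealogy and order the labels lexicographically. The birth time $t_v$ depends only on the data of nodes preceding $v$. The weight history $X_v$ depends only on the data of $v$ and its children.

If $v'$ precedes $v$ and their generations have the same parity, then neither is a child of the other. Hence $X_v$ is a copy of $X$ independent of $(t_v,t_{v'},X_{v'})$. The terms
\begin{equation*}
\mathbf{1}\{t_v\leq t,\;X_v(t-t_v)>w\}-h(t-t_v)
\end{equation*}
are thus centered and orthogonal within each parity class. Each has mean square at most $\langle h(t-t_v)\rangle$. Adding the two classes,
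\begin{equation}
\label{var}
\left\langle[Z(t,w)-H(t,w)]^2\right\rangle\leq2e^{\lambda t}Q(w) .
\end{equation}

Step $k$ takes a time $\mathcal{E}_k/(2S_k)$, where the $\mathcal{E}_k$ are unit exponentials independent of each other and of the $S_k$. Almost surely $S_k\simeq\mu k$ and $\sum(\mathcal{E}_k-1)/S_k$ converges. It follows that $N(t)=e^{\lambda t+o(t)}$ and $N(t-u)/N(t)\to e^{-\lambda u}$. By bounded convergence, $H/N(t)\to Q(w)$ for fixed $w$.

By (\ref{var}) and the Borel--Cantelli lemma, $|Z-H|\leq e^{2\lambda t/3}$ at all large multiples $t$ of any fixed $\delta$. Since $Z$ increases with $t$, letting $\delta\to0$ proves the first assertion. The same argument, with degrees counted instead of weights, identifies $n_k$ as the limiting degree distribution.

For (\ref{uniform}) we need a classical theorem \cite{Doney,Nerman}. Consider a nonlattice general branching process with Malthusian rate $\lambda$, whose mean reproduction measure has a finite Laplace transform at some point below $\lambda$. Let $Y$ be the sum of $e^{-\lambda u}$ over the ages $u$ at which an individual reproduces. If $\langle Y\ln(1+Y)\rangle<\infty$, then $e^{-\lambda t}$ times the number of births converges almost surely to a finite limit, which is positive on survival.

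The links form such a process, since a link of weight $\xi$ begets links at the Poisson rate $2\xi$. Given $\xi$, the variable $Y$ has mean $\xi/\mu$ and variance $\xi/\lambda$. Jensen's inequality for the size-biased law of $Y$ gives
\begin{equation*}
\langle Y\ln(1+Y)\rangle\leq\left\langle(\xi/\mu)\ln(3/2+\xi/\mu)\right\rangle ,
\end{equation*}
which is finite by (\ref{xlogx}). Survival is certain, so $N(t)\simeq\chi e^{\lambda t}$ with a random $\chi>0$.

For every $\epsilon\in(0,1)$ there is then a finite random $B$ such that $|N(t)-\chi e^{\lambda t}|\leq\epsilon e^{\lambda t}+B$ for all real $t$. Integrating against $dh$, we find that for all $t$ and $w$
\begin{equation}
\label{H}
\left|H(t,w)-\chi e^{\lambda t}Q(w)\right|\leq\epsilon e^{\lambda t}Q(w)+B .
\end{equation}

Choose weights $w_j$ with $T(w_j)=e^{-j\epsilon}$ and times $t=\lambda^{-1}\ln N+i\epsilon$ with integer $|i|\leq i_0$. For a large fixed $i_0$, the moment at which the size reaches $N$ lies between two of these times with probability as close to one as we wish. Consider the grid points with $NT(w_j)\geq K_N/e$. By (\ref{var}) and (\ref{main}), the probability that $|Z-H|>\epsilon e^{\lambda t}Q(w_j)$ at any of them is at most
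\begin{equation*}
\sum_j\frac{C}{NT(w_j)}=O(1/K_N),
\end{equation*}
since the sum is geometric. Otherwise (\ref{H}) and (\ref{main}) give $Z(t,w_j)=[\chi+O(\epsilon)]\,e^{\lambda t}T(w_j)$ at all these points with $w_j$ large. Now $Z$ is monotone in both arguments, and $\chi e^{\lambda t}=N[1+O(\epsilon)]$ at the two neighboring times. Letting $\epsilon\to0$ proves (\ref{uniform}).

\subsection{Weights of Infinite Mean}
\label{sub:inf}

Let $\mu=\infty$. Call a step light if the selected link weighs at most $w$. Given the weights, the steps are independent, and step $k$ is light with probability at most $kw/S_k\to0$. Hence only $o(N)$ steps are light. A node born with weight at most $w$ keeps that weight until a light step selects it. Therefore \emph{$Z_N(w)/N\to F(w)$ almost surely}, that is, $n=\rho$, as anticipated in Ref.~\cite{AK}.

More can be said when $F(w)\simeq w^{-\alpha}$ with $0<\alpha=\nu-1<1$. The prefactor has been absorbed in the unit of weight. First, \emph{$Z_N(w)/[NF(w)]\to1$ in probability whenever $w\to\infty$ and $NF(w)\to\infty$.}

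Indeed, about $NF(w)$ nodes are born heavier than $w$, and about $(1-\epsilon)^{-\alpha}NF(w)$ are born heavier than $(1-\epsilon)w$. Any other node counted by $Z_N(w)$ has gained at least $\epsilon w$ in light steps, even if each gain is truncated at $w$. The average number of such nodes is at most
\begin{equation*}
\frac{M(w)}{\epsilon w}\sum_{k<N}\pi_k\leq\frac{CF(w)}{\epsilon}\sum_{k<N}\pi_k ,
\end{equation*}
where $\pi_k$ is the probability that step $k$ is light. Fix $\delta,\beta>0$ and let $k\geq\delta N$. With probability tending to one, at least $kF(\beta w)/2$ of the first $k$ weights exceed $\beta w$. Thus
\begin{equation*}
\pi_k\leq\frac{2M(w)}{\beta wF(\beta w)}+o(1)\leq C\beta^{\alpha-1}+o(1) .
\end{equation*}
Letting $\beta\to\infty$ and $\delta\to0$ gives $\sum\pi_k=o(N)$, and the assertion follows.

Second, we determine the number $N_*$ of non-dangling nodes, which Ref.~\cite{AK} suggested is sublinear. Let $\sigma$ be the stable subordinator with $\langle e^{-s\sigma(u)}\rangle=\exp[-u\Gamma(1-\alpha)s^\alpha]$, and put $g(t)=\int_t^1du/[2\sigma(u)]$. Then, \emph{in distribution,}
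\begin{equation}
\label{core}
\frac{N_*}{N^\alpha}\to\Gamma(1-\alpha)\,\Xi,\qquad \Xi=\int_0^1dt\,g(t)^\alpha .
\end{equation}
The limit is random \cite{random}. A sublinear and fluctuating number of non-dangling nodes also occurs in growth by isotropic redirection \cite{KR}.

The node born with link $i$ ceases to be dangling when its end of that link is selected. Given the weights, this has happened by size $N$ with probability
\begin{equation*}
q_i=1-\prod_{k=i}^{N-2}\left(1-\frac{\xi_i}{2S_k}\right).
\end{equation*}
For different $i$ these events are negatively correlated, because $1-x-y\leq(1-x)(1-y)$. The conditional variance of their number is thus at most $\sum q_i$, and it suffices to prove (\ref{core}) for this sum.

We begin with the old links. Since $\psi(s)\geq c\min(s^\alpha,1)$,
\begin{equation*}
\left\langle\frac{1}{1+S_k}\right\rangle=\int_0^\infty ds\,e^{-s}[1-\psi(s)]^k\leq Ck^{-1/\alpha},
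\end{equation*}
and $\Pr(S_k<1)\leq Ce^{-ck}$. The sum $S_k-\xi_i$ is independent of $\xi_i$ and distributed as $S_{k-1}$. Treating $\xi_i>y$ and $\xi_i\leq y$ separately, we get for $i\geq2$
\begin{equation*}
\langle q_i\rangle\leq F(y)+C\sum_{k\geq i}\left[M(y)\,k^{-1/\alpha}+e^{-ck}\right].
\end{equation*}
The choice $y=i^{1/\alpha-1}$ gives $\langle q_i\rangle\leq Ci^{\alpha-1}$. Links with $i\leq\delta N$ therefore contribute at most $C(\delta N)^\alpha$ on average.

For $i>\delta N$, put $x_i=N^{1-1/\alpha}\xi_i$ and
\begin{equation*}
g_N(t)=N^{1/\alpha-1}\sum_{Nt\leq k\leq N-2}\frac{1}{2S_k} .
\end{equation*}
The process $N^{-1/\alpha}S_{\lfloor Nu\rfloor}$ converges in distribution to $\sigma(u)$, so $g_N$ converges in distribution to $g$ in the uniform norm on $[\delta,1]$.

Fix $\beta>1$. The average number of links with $x_i>\beta$ is at most $CN^\alpha\beta^{-\alpha}$. For links with $x_i<1/\beta$ we have $q_i\leq x_ig_N(\delta)$, and the sum of these $x_i$ has average at most $CN^\alpha\beta^{\alpha-1}$. For the remaining links, the ratios $\xi_i/S_k$ are uniformly $O(1/N)$ in probability, so
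\begin{equation*}
q_i=1-\exp[-x_i\,g_N(i/N)]+O(1/N) .
\end{equation*}
The points $(i/N,x_i)$, each given mass $N^{-\alpha}$, converge in probability to the measure $dt\,\alpha x^{-1-\alpha}dx$ on $[\delta,1]\times[1/\beta,\beta]$. This limit is deterministic, so the convergence holds jointly with that of $g_N$. Letting $\beta\to\infty$ and then $\delta\to0$, we obtain
\begin{equation*}
N^{-\alpha}\sum_iq_i\to\int_0^1dt\int_0^\infty\frac{\alpha\,dx}{x^{1+\alpha}}\left[1-e^{-xg(t)}\right],
\end{equation*}
which is (\ref{core}). The bound on $\langle q_i\rangle$ and Fatou's lemma show that the limit is finite.

\section{Generalizations}
\label{sec:gen}

Antal and Krapivsky also derived stationary equations for two networks with loops. We take these equations as given and compute the tails of their solutions, again for $\mu<\infty$.

If each new node brings $m$ links, the last term of (\ref{nw}) contains the $m$-fold convolution of $\rho$. The solution is $X(\Theta)$ with $X(0)$ a sum of $m$ link weights, so $\langle W\rangle=2m\mu$. Equation (\ref{b3}) becomes
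\begin{equation*}
\psi b_3=a_2b_1+\lambda\,(a_0^m)''-2(\mu-a_1)b_2 .
\end{equation*}
For $\mu_2<\infty$, the argument that led to (\ref{finvar}) gives
\begin{equation*}
Q(w)\simeq\frac{A_m}{2w^2},\qquad A_m=4m\mu_2+2m(m-1)\mu^2 .
\end{equation*}
For exponential weights this reduces to the value $2m(m+3)$ found in Ref.~\cite{AK}.

If $r>0$ links per node are added between existing nodes, $\lambda$ in (\ref{nw}) is replaced by $\kappa\mu$, where $\kappa=(2+2r)/(1+2r)$ lies between 1 and 2. The solution is $X(\Theta)$ with $\Theta$ of rate $\kappa\mu$, and $\langle W\rangle=\kappa\mu/(\kappa-1)$. Under (\ref{xlogx}) we may define
\begin{equation*}
E(s)=s^\kappa\exp\left[\kappa\int_0^sdv\left(\frac{\mu}{\psi(v)}-\frac1v\right)\right].
\end{equation*}
With $d(s)=\langle W(1-e^{-sW})\rangle$, Eq.~(\ref{b2}) integrates to
\begin{equation*}
\frac{\psi(s)\,d(s)}{E(s)}=\frac{\kappa^2\mu}{\kappa-1}\int_s^\infty du\,\frac{\mu-a_1(u)}{E(u)} .
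\end{equation*}
There is no boundary term, since $E$ grows exponentially. The integral converges at zero exactly when $\langle\xi^\kappa\rangle<\infty$. In that case $d(s)\simeq cs^{\kappa-1}$. The Tauberian theorem gives $\langle W;W>w\rangle\simeq cw^{1-\kappa}/\Gamma(2-\kappa)$, and hence
\begin{equation*}
Q(w)\simeq\frac{\kappa\,w^{-\kappa}}{\Gamma(2-\kappa)}\int_0^\infty du\,\frac{\mu-a_1(u)}{E(u)} .
\end{equation*}
Conversely, $Q=O(w^{-\kappa})$ implies both (\ref{xlogx}) and $d=O(s^{\kappa-1})$, so the moment condition is also necessary. For exponential weights $E=s^\kappa e^{\kappa s}$ and the amplitude is $\kappa^\kappa$, which matches the exact solution in Ref.~\cite{AK}.

\section{Conclusions}
\label{sec:concl}

The stationary node weight tail of the weight-driven network is given by (\ref{main}) for every link weight distribution of finite mean, and it equals the link weight tail when the mean is infinite. The cubic law requires a finite second moment, and its amplitude $4\langle\xi^2\rangle$ depends on nothing else. For a bounded density $\rho$, it holds pointwise exactly when, in addition, $w^2\rho(w)\to0$.

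The tail formula describes a single finite network up to the scale of its heaviest nodes when $\langle\xi\ln\xi\rangle$ is finite. For power laws with $1<\nu<2$ the same is true of $n=\rho$, and the number of non-dangling nodes grows as $N^{\nu-1}$ with a random amplitude.

We have not treated weights $w$ that grow with $N$ in the remaining cases, which include $\nu=2$. For the networks with loops our results concern the stationary equations, and the analog of (\ref{uniform}) remains to be proved.

\begin{thebibliography}{99}
\bibitem{random} Splitting the integral in $g$ at $u=1/2$ and using the scaling of $\sigma$ gives $\Xi\leq2^{-\alpha}\Xi'+[2\sigma(1/2)]^{-\alpha}$, where $\Xi'$ is distributed as $\Xi$. Since $\sigma(1/2)$ is unbounded, the positive variable $\Xi$ cannot be constant.
\end{thebibliography}

\end{document}
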